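\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{\bf Existence and Nonexistence of Spreading Speeds for A Competition Model in A Periodic Habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We ask whether a localized invader has a spreading
speed in every periodic habitat for the two-species Lotka-Volterra
competition-diffusion model. In dimension $N\ge2$ we show that it does if and
only if $a_{12}a_{21}\le a_{11}a_{22}$. We first prove the existence of the
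speed under this condition, with no assumption on coexistence states. Then, for
arbitrary constant diffusion and competition coefficients with
$a_{12}a_{21}>a_{11}a_{22}$, we show that periodic growth rates can make the
invasion follow any periodic threshold network. Finally, we obtain a smooth
bistable habitat in which the radius $R(t)$ of the invaded region satisfies
$0=\liminf R(t)/t<\limsup R(t)/t$ for an open set of initial data, and in which
it is undecidable whether the invader replaces the resident. These properties
persist under small perturbations of the habitat.

\section{Introduction}

The study of invasions in patchy landscapes goes back to G\"artner and
Freidlin \cite{GF} and to Shigesada, Kawasaki and Teramoto \cite{SKT}, who
found the spreading speed for equations of the form
\[
u_t=\Delta u+f(x,u),\qquad x\in\R^N,
\]
with $f$ of Fisher type and periodic in $x$. Weinberger \cite{W} and Liang and
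Zhao \cite{LZ} later derived spreading speeds for abstract monostable systems
from periodicity and the comparison principle. For general reaction terms,
Rossi \cite{R} determined the asymptotic shape of the solutions that converge
locally to the upper steady state; see \cite{GHR} for recent developments.
Ducasse and Rossi \cite{DR} found periodic media in which a bistable invasion is
confined to certain directions.

For two competing species in a one-dimensional periodic habitat, Yu and Zhao
\cite{YZ} obtained a spreading speed and identified it with the minimal speed
of periodic traveling waves. They assumed, among other conditions, that the
resident is unstable and that there is no coexistence state. Du, Li and Shen
\cite{DLS} developed the monostable theory in higher dimensions. The bistable
case is the one where both semi-trivial states are stable and all periodic
coexistence states are unstable. There, pulsating fronts have been constructed
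in dimension one \cite{G,DLW}, building on \cite{FZ}. In a homogeneous
environment, spreading in $\R^N$ under strong competition is described in
\cite{BG,Guo}. These works concern particular configurations of steady states.
They leave open the basic question of whether the invader always has a speed in
a periodic habitat.

We answer this question in dimension $N\ge2$ for the model
\begin{equation}\label{model}
\begin{aligned}
&\partial_tu_1=d_1\Delta u_1+u_1(b_1(x)-a_{11}u_1-a_{12}u_2),\\
&\partial_tu_2=d_2\Delta u_2+u_2(b_2(x)-a_{21}u_1-a_{22}u_2),
\qquad t>0,\ x\in\R^N.
\end{aligned}
\end{equation}
Here $d_i$ and $a_{ij}$ are positive constants, and only the growth rates $b_i$
depend, periodically, on $x$. The second species is initially at equilibrium,
and the first one is introduced in a bounded region. The answer depends only on
\[
\kappa=\frac{a_{12}a_{21}}{a_{11}a_{22}}.
\]
If $\kappa\le1$, then in every habitat the invader either stays within distance
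$O(\sqrt t)$ or spreads with a convex shape that does not depend on its initial
distribution (Theorem \ref{weak}). For every $\kappa>1$ and all $d_1,d_2$, on
the other hand, there is a smooth habitat in which an open set of initial data
produces an invasion with no speed at all (Theorem \ref{main}). This habitat is
bistable in the above sense, and large initial populations replace the resident
at a positive speed. Nevertheless, no algorithm can decide whether a given
initial population does so. Thus periodicity, the comparison principle and
bistability together do not give a theory of spreading speeds for localized
invasions. To our knowledge, both the nonexistence and the undecidability are
new for two-species competition.

The case $\kappa\le1$ rests on the cubic test functions of He and Ni \cite{HN},
on subadditivity, and on an upper solution in the style of Fife and McLeod
\cite{FM}. The main part of the paper is the case $\kappa>1$. We confine each
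species to a periodic family of thin disjoint patches and let the two families
cross. The competition coefficients are the same at all crossings, but the
profiles of the populations can be chosen so that the influence at a crossing
passes essentially in one direction. The use of weakly coupled patches to
create stable patterns goes back to Matano and Mimura \cite{MM}. Writing a
computation into a growing pattern is a familiar idea for tile assemblies
\cite{Wi}, sandpiles \cite{C} and freezing automata \cite{OT}. Turing machines
have been embedded in other partial differential equations, for example in
\cite{CMPP}.

Section 2 fixes the setting, and section 3 treats weak competition. In section
4 we realize threshold networks by system \eqref{model} with $\kappa>1$. In
section 5 we apply this to prove the nonexistence of spreading speeds. The
network needed there is constructed in the Appendix.

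\section{The initial value problem}

Throughout, periodic means $\Z^N$-periodic. A {\it habitat} is a pair
$(b_1,b_2)$ of H\"older continuous periodic functions. With $u=a_{11}u_1$,
$v=a_{12}u_2$ and $q=a_{22}/a_{12}$, system \eqref{model} becomes
\begin{equation}\label{sys}
u_t=d_1\Delta u+u(b_1-u-v),\qquad
v_t=d_2\Delta v+v(b_2-q\kappa u-qv).
\end{equation}
Let $\lambda(d,h)$ be the principal periodic eigenvalue of $d\Delta+h$. We use
the following standard facts (see, e.g., \cite{BHR}).

\begin{proposition}\label{logistic}
The number $\lambda(d,h)$ is the maximum over periodic $\xi$ of the quotient
$\int(h\xi^2-d|\nabla\xi|^2)/\int\xi^2$, the integrals being taken over the unit
cell. It is also the increasing limit of the principal Dirichlet eigenvalues on
balls of growing radius. If $\lambda(d,h)>0$ and $e>0$, then
$w_t=d\Delta w+w(h-ew)$ has a unique positive periodic steady state, which
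attracts all positive periodic solutions.
\end{proposition}

By comparison, this steady state is the only bounded entire solution with
positive infimum. We assume that each species can persist alone:
\begin{enumerate}
\item[(H)] $\lambda(d_i,b_i)>0$, $i=1,2$.
\end{enumerate}
Then \eqref{sys} has the semi-trivial periodic steady states $E_1=(u^*,0)$ and
$E_2=(0,v^*)$. All solutions considered below satisfy $0\le u\le u^*$ and
$0\le v\le v^*$. In the variables $Z=(u,z)$, $z=v^*-v$, the system is
cooperative:
\begin{equation}\label{coop}
\begin{aligned}
&u_t=d_1\Delta u+u(b_1-v^*-u+z),\\
&z_t=d_2\Delta z+(b_2-qv^*)z+q(v^*-z)(\kappa u-z).
\end{aligned}
\end{equation}
The state $E_2$ is linearly stable if $\Lambda:=\lambda(d_1,b_1-v^*)<0$, and
$E_1$ is linearly stable if $\lambda(d_2,b_2-q\kappa u^*)<0$. A periodic
coexistence state $(u,v)$ is linearly stable (unstable) if the principal
eigenvalue $\lambda$ of
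\begin{equation}\label{lin}
\begin{aligned}
&\lambda\Psi_1=d_1\Delta\Psi_1+(b_1-u-v)\Psi_1+u(\Psi_2-\Psi_1),\\
&\lambda\Psi_2=d_2\Delta\Psi_2+(b_2-q\kappa u-qv)\Psi_2+qv(\kappa\Psi_1-\Psi_2)
\end{aligned}
\end{equation}
is negative (positive). Its periodic eigenfunction $\Psi=(\Psi_1,\Psi_2)$ has
positive components.

\begin{definition}
An inoculum is a continuous, compactly supported function $u_0\not\equiv0$ with
$0\le u_0<u^*$. Inocula carry the topology of the supremum norm. For the
solution of \eqref{sys} with initial value $(u_0,v^*)$ and for $\alpha>0$, put
\[
R_\alpha(t)=\sup\{|x|:\ u(t,x)\ge\alpha\},\qquad \sup\emptyset=0 .
\]
The invader has a spreading speed if $R_\alpha(t)/t$ converges as $t\to\infty$
to a limit which is the same for all small $\alpha$. It takes over if
$\sup_{|x|\le ct}(|u-u^*|+v)\to0$ for some $c>0$.
\end{definition}

Comparison with linear equations gives $u\le Ce^{Ct-|x|}$ for such solutions.
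It also shows that $u$, $z$ and their gradients are bounded by $Ce^{-|x|^2/C}$
on each compact time interval in $(0,\infty)$.

\section{Spreading speeds under weak competition}

In this section $N\ge1$. The condition $\kappa\le1$ enters through
\begin{equation}\label{cubic}
y^2(z-y)+z^2(\kappa y-z)=-(y-z)^2(y+z)-(1-\kappa)yz^2\le0,\qquad y,z\ge0 .
\end{equation}
For $\xi>0$ let $G(\xi)=|\int_1^\xi(s-1)^2s^{-1}ds|$. Then
$G''=|1-\xi^{-2}|$, $G(0+)=\infty$, and $(G')^2\le3GG''$ on $(0,1]$. Suppose
that $\hat w,w>0$ satisfy $d\Delta\hat w+h\hat w=0$ and
$w_t=d\Delta w+(h+f)w$. A direct computation with $\xi=w/\hat w$ gives
\begin{equation}\label{ident}
\partial_t\big(\hat w^2G(\xi)\big)
=d\,G'(\xi)\,\nabla\!\cdot(\hat w^2\nabla\xi)+(w-\hat w)|w-\hat w|f .
\end{equation}

\begin{proposition}\label{zero}
Let (H) hold, $\kappa\le1$ and $\Lambda\le0$. Then $R_\alpha(t)=O(\sqrt t)$ for
every inoculum and every $\alpha>0$.
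\end{proposition}

\begin{proof}
Let $|k|\le1$, $\rho=e^{2k\cdot x}$ and $\xi=v/v^*\le1$. All integrals are over
$\R^N$. Applying $\Lambda\le0$ to the test function $e^{k\cdot x}u$, we get
\[
\frac d{dt}\int\frac{\rho u^2}2\le d_1|k|^2\int\rho u^2+\int\rho u^2(z-u).
\]
By \eqref{ident} with $f=q(z-\kappa u)$ and by $(G')^2\le3GG''$,
\begin{align*}
\frac d{dt}\int\rho(v^*)^2G
&=-d_2\int\rho(v^*)^2\big(G''|\nabla\xi|^2+2G'k\cdot\nabla\xi\big)
+q\int\rho z^2(\kappa u-z)\\
&\le3d_2|k|^2\int\rho(v^*)^2G+q\int\rho z^2(\kappa u-z).
\end{align*}
In view of \eqref{cubic}, the function
$\mathcal E=\int\rho(u^2/2+q^{-1}(v^*)^2G)$ satisfies
$\mathcal E'\le C|k|^2\mathcal E$. Given $t\ge1$, we take $|k|=t^{-1/2}$ and
obtain $\int e^{2k\cdot x}u(t,x)^2dx\le C$ for every direction of $k$. Since
$\nabla u$ is bounded for $t\ge1$, the inequality $u(t,x)\ge\alpha$ forces
$|x|\le C_\alpha\sqrt t$.
\end{proof}

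Now let $\Lambda>0$. Choose a ball $B$ on which the principal Dirichlet
eigenvalue of $d_1\Delta+b_1-v^*$ is positive, and extend a positive
eigenfunction $\varphi$ by zero. Fix $\eps_0>0$ such that $\eps\varphi$ is a
strict lower solution of $d_1\Delta u+u(b_1-v^*-u)=0$ in $B$ for all
$\eps\in(0,\eps_0]$. Let $\underline Z=(\underline u,\underline z)$ be the
solution of \eqref{coop} with initial value $(\eps_0\varphi,0)$. It is
nondecreasing in $t$, so it converges locally uniformly to a steady state
$\hat Z=(\hat u,\hat z)$. We write $\hat v=v^*-\hat z$.

\begin{lemma}\label{shape}
Let (H) hold and $\Lambda>0$. Then $\hat Z$ is periodic and lies below every
steady state with $u>0$. There is a compact convex set $W$, with $0$ in its
interior, such that $Z=\underline Z$ satisfies, for every $\eta\in(0,1)$,
\begin{equation}\label{spread}
\lim_{t\to\infty}\sup_{x\in(1-\eta)tW}|Z(t,x)-\hat Z(x)|=0,\qquad
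\lim_{t\to\infty}\sup_{x\notin(1+\eta)tW}|Z(t,x)|=0 .
\end{equation}
\end{lemma}

\begin{proof}
If a steady state has $u>0$, then $u$ cannot be touched from below by
$\eps\varphi$ with $\eps\le\eps_0$. Hence $u>\eps_0\varphi$, and the steady
state lies above $\hat Z$. Applying this to the integer translates of $\hat Z$
shows that $\hat Z$ is periodic. It also shows that the solution starting from
$(\eps\varphi,0)$ increases to $\hat Z$ for every $\eps\in(0,\eps_0]$.

For $p\in\Z^N$ let $T(p)$ be the first time at which
$\underline u(t,\cdot)\ge\eps_0\varphi(\cdot-p)$. This time is finite, and
$\underline Z(T(p)+t,\cdot)\ge\underline Z(t,\cdot-p)$ by comparison. Thus
$T(p+p')\le T(p)+T(p')$ and $c|p|-C\le T(p)\le C|p|$. Fekete's lemma in
rational directions, together with the resulting Lipschitz bound, gives
$T(p)=\mu(p)+o(|p|)$. Here $\mu$ is convex, positively homogeneous, and
positive away from $0$. Put $W=\{\mu\le1\}$. The first limit in \eqref{spread}
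follows from the above comparison.

Suppose that $\underline u(t,x)\ge\alpha$ with $t\ge1$, and let $p$ be a
lattice point nearest to $x$. Harnack's inequality gives
$\underline u(t+1,\cdot)\ge\eps\varphi(\cdot-p)$ with $\eps=\eps(\alpha)$, so
$T(p)\le t+C_\alpha$. This proves the second limit for $\underline u$.

Finally, take $t_l\to\infty$ and $x_l\notin(1+\eta)t_lW$. Near $x_l$, the
function $\underline u$ is small at all times up to $(1+\eta/2)t_l$. During
this time $v^*-\underline z$ stays above a fixed small multiple of the
principal Dirichlet eigenfunction of $d_2\Delta+b_2$ on a large ball, centered
at any lattice point near $x_l$. After translation, every limit of the
solutions around $(t_l,x_l)$ is therefore an entire solution with $u=0$ and
$\inf v>0$. Hence $v=v^*$ in the limit.
\end{proof}

\begin{lemma}\label{stable}
Let (H) hold, $\kappa\le1$, $\Lambda>0$ and $\hat v\not\equiv0$. Then $\hat Z$
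is linearly stable, and the solution of \eqref{coop} starting from
$(u^*,\hat z)$ converges to $\hat Z$ uniformly.
\end{lemma}

\begin{proof}
We have $\hat v>0$ by the strong maximum principle. We first note that
\begin{equation}\label{nondeg}
\text{if $\kappa=1$, then $\hat u/\hat v$ is not constant.}
\end{equation}
Otherwise $\hat u+\hat v$ is a multiple of $\hat v$ and solves the equation for
$v^*$. Then $\hat u+\hat v=v^*$, and the equation for $\hat u$ gives
$\Lambda=0$.

Consider \eqref{lin} at $(\hat u,\hat v)$, and let $\xi_1=\Psi_1/\hat u$,
$\xi_2=\Psi_2/\hat v$. We multiply the two equations by $\Psi_1^2/\hat u$ and
$\Psi_2^2/(q\hat v)$, integrate over the unit cell, and add:
\begin{align*}
\lambda\int\Big(\frac{\Psi_1^3}{\hat u}+\frac{\Psi_2^3}{q\hat v}\Big)
={}&-2\int\Big(d_1\hat u^2\xi_1|\nabla\xi_1|^2
+\frac{d_2}q\hat v^2\xi_2|\nabla\xi_2|^2\Big)\\
&+\int\big(\Psi_1^2(\Psi_2-\Psi_1)+\Psi_2^2(\kappa\Psi_1-\Psi_2)\big).
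\end{align*}
By \eqref{cubic}, $\lambda\le0$. Equality would mean that $\kappa=1$,
$\Psi_1=\Psi_2$, and $\xi_1,\xi_2$ are constant, contrary to \eqref{nondeg}.

Now let $(u,v)$ be the periodic solution starting from $(u^*,\hat v)$. Then
$y=u-\hat u\ge0$ and $y'=\hat v-v\ge0$. Put $\xi_1=u/\hat u$, $\xi_2=v/\hat v$
and $\mathcal E=\int(\hat u^2G(\xi_1)+q^{-1}\hat v^2G(\xi_2))$. By
\eqref{cubic} and \eqref{ident}, $-\mathcal E'$ is the integral of
\[
d_1\hat u^2G''(\xi_1)|\nabla\xi_1|^2+\frac{d_2}q\hat v^2G''(\xi_2)|\nabla\xi_2|^2
+(y-y')^2(y+y')+(1-\kappa)yy'^2 .
\]
Choose $t_l\to\infty$ such that $\mathcal E'(t_l)\to0$ and $(u,v)(t_l)$
converges in $C^2$. The limit of $v$ is positive or identically zero, and the
latter is impossible since $\mathcal E$ is bounded. In the limit, therefore,
$\xi_1,\xi_2$ are constant and $y=y'$. If $y\not\equiv0$, then $\kappa=1$ and
\eqref{nondeg} is violated. Thus $\mathcal E(t)\to0$, and the convergence is
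uniform by parabolic estimates.
\end{proof}

\begin{theorem}\label{weak}
Assume that (H) holds and $\kappa\le1$. Then the invader has a spreading speed,
which does not depend on the inoculum. More precisely:
\begin{enumerate}
\item[(i)] If $\Lambda\le0$, then $R_\alpha(t)=O(\sqrt t)$ for every $\alpha>0$.
\item[(ii)] If $\Lambda>0$, then \eqref{spread} holds for every inoculum.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) is Proposition \ref{zero}. Let $\Lambda>0$. Since
$Z(1)\ge(\eps\varphi,0)$ for some $\eps>0$, there is $t_*$ with
$Z(t_*+t)\ge\underline Z(t)$ for all $t\ge0$. If $\hat v\equiv0$, then
$\hat u=u^*>u_0$, so $Z(0)\le\underline Z(s_0)$ for some $s_0$. In this case
(ii) follows from Lemma \ref{shape}.

Now let $\hat v>0$. As $Z(0)\le(u^*,\hat z)$, Lemma \ref{stable} gives
\begin{equation}\label{excess}
Z(t,x)\le\hat Z(x)+o(1)\quad\text{as $t\to\infty$, uniformly in $x$.}
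\end{equation}
This proves the first limit in \eqref{spread}. For the second one we use the
function $m=\underline u/\hat u$.

\smallskip\noindent{\it Claim.} For large times, $|\underline Z-\hat Z|$ is
uniformly small where $m$ is close to $1$. For each $\vartheta\in(0,1/4)$, both
components of $\underline Z_t$ are at least some $c_\vartheta>0$, for large
times, where $1-2\vartheta\le m\le1-\vartheta$.

\smallskip
If one of these statements fails, translations give a limiting entire solution
$Z_\infty\le\hat Z$ that is nondecreasing in $t$. In the first case
$u_\infty=\hat u$ at some point $(0,\bar x)$. The strong maximum principle and
the first equation in \eqref{coop} then give $Z_\infty=\hat Z$ for $t\le0$,
which is a contradiction. In the second case $0<u_\infty<\hat u$ at
$(0,\bar x)$, and one component of $\partial_tZ_\infty$ vanishes there. The
system for $\partial_tZ_\infty$ has the positive coupling coefficients
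$u_\infty$ and $q\kappa(v^*-z_\infty)$, so both components vanish for $t\le0$.
Then $Z_\infty(0)$ is a steady state with $u>0$, and this contradicts the
minimality of $\hat Z$. The claim is proved.

Let $\lambda<0$ and $\Psi$ be given by \eqref{lin} at $\hat Z$. Let $H$ be a
smooth nondecreasing function with $H=0$ on $(-\infty,1-2\vartheta]$ and $H=1$
on $[1-\vartheta,\infty)$. Given $\eta>0$, define
\[
\overline Z(t,x)=\underline Z(s,x)+\delta H(m(s,x))\Psi(x),\qquad
s=(1+\eta)t+s_0 .
\]
We check that $\overline Z$ is an upper solution of \eqref{coop} if $\vartheta$
is small, then $\delta$ is small, and $s_0$ is large. Where $m<1-2\vartheta$,
the residual is $\eta\underline Z_s\ge0$. Where $m>1-\vartheta$, it is at least
$\delta(|\lambda|\Psi-C|\underline Z-\hat Z|-C\delta)>0$. Elsewhere it is at
least $\eta c_\vartheta-C_\vartheta\delta>0$. For small $\delta$, the values of
$\overline Z$ also stay in the region where \eqref{coop} is cooperative.

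By \eqref{excess}, $Z(t_1)\le\hat Z+\delta\Psi/2$ for some $t_1$, and
$Z(t_1,x)\le Ce^{-|x|^2/C}$. Each component of $\underline Z$ is a positive
upper solution of a heat equation with bounded absorption. Hence
$\underline Z(s,x)\ge c(s)e^{-C'|x|^2/s}$ for $s\ge2$, with $C'$ independent of
$s$. So for some $s$ we have $\underline Z(s)\ge Z(t_1)$ outside a ball. This
remains true for larger $s$, and $\underline Z(s)\to\hat Z$ on the ball. Thus
$\overline Z(0)\ge Z(t_1)$ for large $s_0$, and $Z(t_1+t)\le\overline Z(t)$ for
all $t\ge0$. Since $\overline Z=\underline Z$ where $m\le1/2$, and $\eta$ is
arbitrary, Lemma \ref{shape} gives the second limit in \eqref{spread}.
\end{proof}

\section{Threshold networks under strong competition}

From now on $N\ge2$ and $\kappa>1$, while $d_1,d_2,q>0$ are arbitrary. We show
that a habitat can make the invasion follow any prescribed network of the
following kind.

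\begin{definition}
A network consists of a set of nodes $\mathcal N=\Z^N\times I$, with $I$
finite, and of weights $w_{mn}\in\{0,1,2\}$, $m,n\in\mathcal N$. The node
$(p,i)$ has site $p$ and type $i$. The weights are invariant under integer
translations, $w_{nn}=0$, and $w_{mn}=0$ if the sites of $m$ and $n$ are
sufficiently far apart. For $S\subset\mathcal N$ put
\[
\Gamma(S)=S\cup\Big\{n:\ \sum_{m\in S}w_{mn}\ge2\Big\}.
\]
A set $S$ fills the network if, for some $c>0$ and all large $j$, the iterate
$\Gamma^j(S)$ contains every node with $|p|\le cj$. The network is bistable if
$\emptyset$ and $\mathcal N$ are the only translation invariant sets with
$\Gamma(S)=S$.
\end{definition}

Fix a network, and fix $\chi\in(0,1/100)$ such that $\kappa(1-\chi)>1$ and
$20\chi\sum_mw_{mn}\le1$ for all $n$. We shall choose further parameters
$\theta,M,\eta,\eps,K$, in this order. All objects indexed by nodes are chosen
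compatibly with integer translations.

\medskip\noindent{\it Patches.} Take orthonormal vectors $\nu,\nu'$, neither of
which is orthogonal to a nonzero integer vector. Choose points $x_i$, $i\in I$,
such that the centers $c_n=p+x_i$, $n=(p,i)$, have pairwise distinct
$\nu$-coordinates and pairwise distinct $\nu'$-coordinates. Almost every choice
has this property. Let $r>0$ satisfy $|c_m-c_n|\le r$ whenever $w_{mn}>0$.

The closed $(N-1)$-dimensional discs of radius $r$ with centers $c_n$ and
normal $\nu$ are pairwise disjoint. By periodicity their mutual distances are
bounded below. So we may enclose them in thin open ellipsoids $D_n$ with
pairwise disjoint closures. In the same way, $\nu'$ yields ellipsoids $D_n'$
with pairwise disjoint closures. If $m=n$ or $w_{mn}>0$, the point
$c_m+((c_n-c_m)\cdot\nu')\nu'$ lies in $D_m\cap D_n'$. For these pairs we fix
balls $O_{mn}\subset D_m\cap D_n'$, all of the same radius. They are
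automatically pairwise disjoint.

\medskip\noindent{\it Profiles.} For small $\theta>0$ consider
\[
\bar\phi_m=1_{O_{mm}}+\theta^2\sum_{n:\,w_{mn}>0}w_{mn}1_{O_{mn}},\qquad
\bar\psi_n=1_{O_{nn}}+\theta\sum_{m:\,w_{mn}>0}1_{O_{mn}} .
\]
For $m\ne n$, the integrals $\int\bar\phi_m\bar\psi_n^2$ and
$\int\bar\phi_m^2\bar\psi_n$ are $\theta^4w_{mn}$ and $\theta^5w_{mn}^2$ times
the volume of a ball. This difference in order will make the influence of $m$
on $n$ much stronger than its reverse.

We approximate $\bar\phi_n$, to within $\theta^5$ in $L^3$, by a function
$\phi_n$ which is the sum of a nonnegative element of $C_c^\infty(D_n)$ and a
positive principal Dirichlet eigenfunction of the Laplacian in $D_n$. We extend
$\phi_n$ by zero. We obtain $\psi_n$ from $\bar\psi_n$ and $D'_n$ in the same
way. Write
\[
\av g_n=\frac{\int g\phi_n^2}{\int\phi_n^2},\qquad
\av g_n'=\frac{\int g\psi_n^2}{\int\psi_n^2}.
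\]
After multiplying $\phi_n$ by a factor that tends to $1$ as $\theta\to0$, we
may assume that $\av{\phi_n}_n=\av{\psi_n}_n=:A_n$. Put
$\delta=\kappa\theta^4/10$, $B_n=\av{\psi_n}_n'$, $\omega_{nn}=0$, and
\[
\kappa_n=\frac{\kappa\av{\phi_n}'_n}{B_n},\qquad
\omega_{mn}=\frac{\kappa\av{\phi_m}_n'}{\delta B_n}\ \ (m\ne n),\qquad
I_n=\frac{\big(\int(\phi_n\psi_n)^{3/2}\big)^2}{\int\phi_n^2\int\psi_n^2}.
\]
As $\theta\to0$, we have $A_n,B_n,I_n\to1$, $\kappa_n\to\kappa$ and
$\omega_{mn}\to10w_{mn}$. Moreover, $\av{\psi_m}_n=o(\delta)$ for $m\ne n$.
Each patch meets only boundedly many others. We can therefore fix $\theta$ so
that $\delta$ is small in terms of $\chi,\kappa,q$, and
\begin{equation}\label{choice}
\begin{gathered}
\tfrac12\le A_n,B_n\le2,\qquad \tfrac{\kappa+1}2\le\kappa_n\le2\kappa,\qquad
\kappa_n(1-\chi)>1,\qquad \kappa I_n>A_nB_n,\\
\sum_m|\omega_{mn}-10w_{mn}|\le\tfrac14,\qquad
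2\sum_{m\ne n}\av{\psi_m}_n\le\delta A_n .
\end{gathered}
\end{equation}

\medskip\noindent{\it Growth rates.} The function $-d_1\Delta\phi_n/\phi_n$ is
smooth in $D_n$ and constant near $\partial D_n$. Let $h_1$ be a smooth
periodic function that agrees with it on each $D_n$. Let $\zeta_1\ge0$ be a
smooth periodic function that vanishes exactly on $\bigcup\overline D_n$.
Define $h_2,\zeta_2$ likewise from $d_2,\psi_n,D_n'$. Fix smooth periodic
functions $\beta_1^0,\beta_2^0$ with $\beta_1^0=A_n(1-15\delta)$ on $D_n$ and
$\beta_2^0=qB_n$ on $D_n'$. Our habitat is
\begin{equation}\label{habitat}
b_i=h_i-K\zeta_i+\eps\beta_i,\qquad \|\beta_i-\beta_i^0\|_\infty\le\eta,
\qquad i=1,2,
\end{equation}
where $\beta_i$ is any H\"older continuous periodic function with this property.

Let $\mathcal L=d_1\Delta+h_1-K\zeta_1$. Integration by parts shows that
$\av{d_1\Delta f/f+h_1}_n\ge0$ for every positive $f\in C^2(\overline D_n)$.
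Hence
\begin{equation}\label{picone}
U>0,\quad U_t=\mathcal LU+\eps gU\qquad\Longrightarrow\qquad
\frac d{dt}\av{\log U}_n\ge\eps\av g_n .
\end{equation}
This inequality and the next lemma have obvious analogues for the second
species, which we also use. Constants in $O(\cdot)$ do not depend on
$\eta,\eps,K$.

\begin{lemma}\label{proj}
Let $M\ge3$ and $\eta\in(0,1/2)$. There is $t_0\ge1$ such that the following
statements hold if $\eps$ is small and then $K$ is large.
\begin{enumerate}
\item[(i)] $0\le\lambda(d_1,h_1-K\zeta_1)\le\eps$.
\item[(ii)] Let $0\le U\le M$ solve $U_t=\mathcal LU+\eps gU$ for $t>0$, where
$|g(t,x)|\le M$. Put $X_n=\int U\phi_n/\int\phi_n^2$. Then
$|X_n(t_0)-X_n(0)|\le\eta$, and for $t\ge t_0$,
\[
\Big\|U-\sum_nX_n\phi_n\Big\|_\infty\le\eta,\qquad
\big|\eps^{-1}X_n'-X_n\av g_n\big|\le C\eta .
\]
\item[(iii)] If $g$ is periodic and H\"older continuous with $|g|\le M/3$, then
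\[
0\le\eps^{-1}\lambda(d_1,h_1-K\zeta_1+\eps g)-\max_n\av g_n\le C\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_t^K=e^{t\mathcal L}$. Let $P_t$ be the Dirichlet semigroup of
$d_1\Delta+h_1$ on $\bigcup D_n$, extended by zero. By the Feynman-Kac formula,
$P_t^K-P_t$ is a positive operator and $P_t^K1$ decreases to $P_t1$ as
$K\to\infty$. The limit is continuous and periodic, so the convergence is
uniform by Dini's theorem. Hence, in the operator norm of $L^\infty(\R^N)$,
\[
\lim_{K\to\infty}P_t^K=P_t\quad(t>0),\qquad \lim_{t\to\infty}P_t=\Pi,\qquad
\Pi f:=\sum_n\phi_n\frac{\int f\phi_n}{\int\phi_n^2}.
\]
The second limit holds because $\phi_n$ is the principal Dirichlet
eigenfunction of $d_1\Delta+h_1$ in $D_n$, with eigenvalue $0$. The upper bound
in (i) now follows from
$\lambda(d_1,h_1-K\zeta_1)\le t^{-1}\log\|P_t^K\|$. The lower bounds in (i) and
(iii) follow from Proposition \ref{logistic}, with the periodization of
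$\phi_n$ as a test function.

For (ii), choose $t_0$ such that $P_{t_0}$ is close to $\Pi$. By Duhamel's
formula, $U(t)-P_{t_0}^KU(t-t_0)$ is bounded by $C(t_0,M)\eps$, uniformly in
$K$. Thus $U(t)$ is as close to $\Pi U(t-t_0)$ as we wish. Since $\Pi$ is a
bounded projection, so is $\Pi U(t)$. This gives the first two estimates.
Green's formula yields
\[
\frac d{dt}\int U\phi_n=\eps\int gU\phi_n+d_1\int_{\partial D_n}U|\nabla\phi_n| .
\]
For $t\ge1$ we have $U(t)\le Me^MP_1^K1$, and $P_1^K1\to0$ uniformly on
$\partial D_n$ as $K\to\infty$. So the boundary term is at most $\eps\eta$ for
large $K$, and the third estimate follows.

Finally, let $\lambda$ be the eigenvalue in (iii). By (i),
$|\lambda|\le\eps(1+M/3)$. We apply (ii) to the eigenfunction with maximum $1$,
with $g-\lambda/\eps$ in place of $g$. Some $X_n$ is at least
$1/(2\max_m\|\phi_m\|_\infty)$, and for this $n$ we get
$|\av g_n-\lambda/\eps|\le C\eta$.
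\end{proof}

We next derive the equations for the amplitudes. The test functions just used
show that (H) holds for \eqref{habitat} when $\eta$ is small. Multiplying the
equation for $u^*$ by $u^*$ and using Lemma \ref{proj}(i), we find that
$\int(u^*)^3\le C\eps\int(u^*)^2$ over the unit cell. Since $b_1$ is bounded
above independently of $K$, the local maximum principle for subsolutions gives
$u^*\le M_0\eps$. Similarly $v^*\le M_0\eps$, and $M_0$ does not depend on
$M,\eta,\eps,K$. We fix $M$, in terms of $M_0$ and the profiles, so large that
all potentials occurring below are bounded by $M/3$.

For a solution of \eqref{sys}, let $U=u/\eps$, $V=v/\eps$, $\tau=\eps(t-t_0)$,
and
\[
X_n=\frac{\int U\phi_n}{\int\phi_n^2},\qquad
Y_n=\frac{\int V\psi_n}{\int\psi_n^2},\qquad J_n=\sum_m\omega_{mn}X_m .
\]
The potentials in the equations for $U$ and $V$ are $g_1=\beta_1-U-V$ and
$g_2=\beta_2-q\kappa U-qV$.

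\begin{lemma}\label{ode}
For $\tau\ge0$ we have $X_n\le1$, $Y_n\le1+O(\eta)$, and
\begin{equation}\label{amp}
\begin{aligned}
&\frac{dX_n}{d\tau}=X_n\av{g_1}_n+O(\eta),&&
\av{g_1}_n=A_n(1-15\delta-X_n-Y_n-\rho_n)+O(\eta),\\
&\frac{dY_n}{d\tau}=Y_n\av{g_2}'_n+O(\eta),&&
\av{g_2}'_n=qB_n(1-Y_n-\kappa_nX_n-\delta J_n)+O(\eta),
\end{aligned}
\end{equation}
where $0\le\rho_n\le\delta$. Moreover, $X_n=1-15\delta+O(\eta)$ at $E_1$, and
$Y_n=1+O(\eta)$ at $E_2$.
\end{lemma}

\begin{proof}
Lemma \ref{proj}(ii) gives \eqref{amp} with
$\rho_n=A_n^{-1}\sum_{m\ne n}Y_m\av{\psi_m}_n$. At $E_1$ we have $Y_n=\rho_n=0$,
and $\av{g_1}_n\le0$ by \eqref{picone}. Hence $X_n\ge1-15\delta-C\eta$, and
then \eqref{amp} gives $X_n=1-15\delta+O(\eta)$. The argument for $E_2$ is the
same. The remaining bounds follow from $u\le u^*$, $v\le v^*$ and
\eqref{choice}.
\end{proof}

For $\delta\le\xi\le1-\chi$, define the box
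\[
Q(\xi)=\{(X,Y):\ X\ge\xi,\ Y\le1-17\delta-\xi\}.
\]
We call the node $n$ {\it occupied} if $(X_n,Y_n)\in Q(1-\chi)$, and
{\it quiet} if $X_n\le\delta/\kappa_n$ and $Y_n\ge1-13\delta$. In what follows
$\eta$ is so small that the terms $O(\eta)$ do not affect any strict inequality.
In particular, $|dX_n/d\tau|\le7$.

\begin{lemma}\label{rules}
The following statements are valid for $\tau\ge0$.
\begin{enumerate}
\item[(i)] A quiet node $n$ remains quiet as long as $J_n\le11$.
\item[(ii)] An occupied node remains occupied.
\item[(iii)] There is $\tau_*$ such that $n$ is occupied at time
$\tau_0+\tau_*$ whenever $X_n(\tau_0)\ge2/5$, or the sum of $w_{mn}$ over the
nodes $m$ occupied at time $\tau_0$ is at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the side $X_n=\delta/\kappa_n$ of the quiet region, the first bracket in
\eqref{amp} is at most $-2\delta$. On the side $Y_n=1-13\delta$, the second
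bracket is at least $13\delta-\delta-11\delta=\delta$. So the flow points
strictly inward.

(ii) On the side $X_n=\xi$ of $Q(\xi)$, the first bracket is at least $\delta$.
On the side $Y_n=1-17\delta-\xi$, we have $Y_n\ge\chi/2$, and the second
bracket is at most $17\delta-(\kappa_n-1)\xi-\delta J_n$. This is at most
$-2\delta$ provided that
\begin{equation}\label{push}
J_n\ge19\qquad\text{or}\qquad(\kappa_n-1)\xi\ge19\delta .
\end{equation}
Under \eqref{push}, the flow therefore crosses the sides of $Q(\xi)$ inward, at
a rate of at least $2c$ for some $c>0$. Hence a node which lies in $Q(\xi_0)$
lies, a time $s$ later, in $Q(\min\{\xi_0+cs,1-\chi\})$, if \eqref{push} holds
with $\xi=\xi_0$ in the meantime. Taking $\xi_0=1-\chi$ proves (ii).

(iii) If $X_n(\tau_0)\ge2/5$, then $X_n\ge1/3$ on $[\tau_0,\tau_0+1/200]$. On
this interval $dY_n/d\tau\le qB_nY_n(2/3-Y_n)+O(\eta)$. At its end, therefore,
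$Y_n\le1-c_0$, where $c_0\in(0,1/3)$ depends only on $q$. As $\delta$ is small,
the node is then in $Q(c_0/2)$, and the second alternative in \eqref{push}
holds. So the node becomes occupied in a bounded time.

In the other case, (ii) and \eqref{choice} give $J_n\ge20(1-\chi)-1/4\ge19$ for
all $\tau\ge\tau_0$. By \eqref{amp}, $Y_n\le1-18\delta$ for all
$\tau\ge\tau_0+C$. From then on, $\av{g_1}_n\ge\delta/4$ as long as
$X_n\le\delta$, and so $\av{\log U}_n$ grows at least at the rate $\delta/4$ by
\eqref{picone}. This quantity is at most $\log M$. It is also bounded below for
$\tau\ge\tau_0+1$, by Harnack's inequality, because a node at bounded distance
is occupied. Hence $X_n\ge\delta$ at some moment within a bounded time. At that
moment the node is in $Q(\delta)$, and the first alternative in \eqref{push}
completes the proof.
\end{proof}

We can now state the main result of this section. The distance from a point to
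a set of nodes means the distance to their sites.

\begin{theorem}\label{sim}
Let $N\ge2$ and $\kappa>1$, and let a network be given. With the parameters
chosen as above, the habitat \eqref{habitat} satisfies (H), and $E_1$ and $E_2$
are linearly stable. There are $C,\sigma,\alpha_0>0$ such that the following
statements hold for each finite nonempty $S\subset\mathcal N$ and each inoculum
$u_0$.
\begin{enumerate}
\item[(i)] Suppose that $u_0\ge u^*/2$ on $D_n$ for all $n\in S$. Then
$\sup_{D_n}u(t)>\alpha_0$ whenever $n\in\Gamma^j(S)$ and $t\ge C(j+1)$. If $S$
fills the network, then the invader takes over.
\item[(ii)] Suppose that $u_0\le\sigma u^*$ on $D_n$ for all $n\notin S$. Then
there is $C_0$ such that
\[
u(t,x)\le C_0\exp\big(-\sigma\operatorname{dist}(x,\Gamma^j(S))\big)
\qquad\text{whenever } j\ge Ct .
\]
\end{enumerate}
If the network is bistable, then every periodic coexistence state is linearly
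unstable.
\end{theorem}

\begin{proof}
Put $\underline U=(1-\chi)\sum\phi_n-\eta$ and
$\underline V=(1-13\delta)\sum\psi_n-\eta$. Then
\[
\av{\beta_1-\underline V}_n\le-2\delta A_n+O(\eta),\qquad
\av{\beta_2-q\kappa\underline U}_n'\le qB_n(1-\kappa_n(1-\chi))+O(\eta).
\]
Hence Lemma \ref{proj}(iii) gives
\begin{equation}\label{neg}
\lambda(d_1,b_1-\eps\underline V)<0,\qquad
\lambda(d_2,b_2-q\kappa\eps\underline U)<0 .
\end{equation}
By Lemmas \ref{proj} and \ref{ode}, $v^*\ge\eps\underline V$ and
$u^*\ge\eps\underline U$. So $E_1$ and $E_2$ are linearly stable.

(i) At $\tau=0$ we have $X_n\ge(1-15\delta)/2-C\eta\ge2/5$ for $n\in S$. By
Lemma \ref{rules} and induction, all nodes of $\Gamma^j(S)$ are occupied for
$\tau\ge(j+1)\tau_*$. This proves the first assertion.

If $S$ fills the network, there is $c>0$ such that all nodes with $|p|\le2ct$
are occupied at each large time $t$. Take $t_l\to\infty$ and $|x_l|\le ct_l$.
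After translation, every limit of the solution around $(t_l,x_l)$ is a bounded
entire solution with $u\ge\eps\underline U$. The second inequality in
\eqref{neg} forces $v\equiv0$. Harnack's inequality gives $\inf u>0$, and so
$u\equiv u^*$. Thus the invader takes over.

(ii) If $\sigma\le\delta/(4\kappa)$, then all nodes outside $S$ are quiet at
$\tau=0$, by Lemmas \ref{proj} and \ref{ode}. Let $\tau_1=\chi/14$. We claim
that for every $j\ge0$,
\begin{equation}\label{slow}
X_m\le\chi\ \text{ for } m\notin\Gamma^j(S),\qquad
n\text{ is quiet for } n\notin\Gamma^{j+1}(S),\qquad 0\le\tau\le j\tau_1 .
\end{equation}
This holds for $j=0$. Suppose that it holds for $j$. Since
$\delta/\kappa_m\le\chi/2$ and $|dX_m/d\tau|\le7$, the nodes
$m\notin\Gamma^{j+1}(S)$ satisfy $X_m\le\chi$ up to time $(j+1)\tau_1$. A node
$n\notin\Gamma^{j+2}(S)$ receives total weight at most $1$ from
$\Gamma^{j+1}(S)$. Up to the same time, therefore,
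\[
J_n\le10\Big(1+\chi\sum_mw_{mn}\Big)+\frac14\le11,
\]
and $n$ stays quiet by Lemma \ref{rules}(i). This proves \eqref{slow}.

Let $t\ge t_0$ and $j\ge Ct$, with $C$ large. By \eqref{slow}, during the time
interval $[t_0,t]$ we have $v\ge\eps\underline V$ outside the patches $D_n'$
with $n\in\Gamma^j(S)$. There
$u_t\le d_1\Delta u+(b_1-\eps\underline V)u$. Let $\Phi>0$ be the periodic
eigenfunction for the first eigenvalue in \eqref{neg}. For small $\sigma$, the
function
\[
C_1\Phi(x)\sum_{(p,i)\in\Gamma^j(S)}\exp\big(-2\sigma\sqrt{1+|x-p|^2}\big)
\]
is a stationary upper solution of this linear inequality. For large $C_1$,
independent of $j$, it dominates $u^*$ on the excluded patches and $u(t_0)$
everywhere. So it dominates $u(t)$, and summing the series gives (ii). For
$t\le t_0$ it suffices to use $u\le Ce^{Ct-|x|}$.

Finally, let the network be bistable. Suppose that $(u,v)$ is a periodic
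coexistence state with $\lambda\le0$ in \eqref{lin}. We first show that
\begin{equation}\label{either}
\min\{X_n,Y_n\}\le\eta^{1/4}\qquad\text{for every } n .
\end{equation}
If this fails for some $n$, then $\av{g_1}_n$ and $\av{g_2}'_n$ are
$O(\eta^{3/4})$ by \eqref{amp}. Applying \eqref{picone} and its analogue to
$e^{\lambda t}\Psi_1$ and $e^{\lambda t}\Psi_2$, we obtain
\[
\av{U\Psi_2/\Psi_1}_n\le A_nX_n+O(\eta^{3/4}),\qquad
\kappa\av{V\Psi_1/\Psi_2}'_n\le B_nY_n+O(\eta^{3/4}).
\]
By the Cauchy-Schwarz inequality, the product of the left-hand sides is at
least
\[
\kappa\,\frac{\big(\int\sqrt{UV}\,\phi_n\psi_n\big)^2}{\int\phi_n^2\int\psi_n^2}.
\]
On $D_n\cap D_n'$ we have $U/X_n=\phi_n+O(\eta^{3/4})$ and
$V/Y_n=\psi_n+O(\eta^{3/4})$. Dividing by $X_nY_n$, we get
$\kappa I_n\le A_nB_n+o(1)$ as $\eta\to0$. For small $\eta$ this contradicts
\eqref{choice}, and \eqref{either} is proved.

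The set $S$ of occupied nodes is translation invariant, and $\Gamma(S)=S$ by
Lemma \ref{rules}(iii). So $S=\mathcal N$ or $S=\emptyset$. If $S=\mathcal N$,
then $u\ge\eps\underline U$, and \eqref{neg} contradicts $v>0$. Now let
$S=\emptyset$. By \eqref{picone}, $\av{g_1}_n\le0$ and $\av{g_2}_n'\le0$. By
the first of these inequalities, a node with $Y_n\le\eta^{1/4}$ would be
occupied. Hence $X_n\le\eta^{1/4}$ for all $n$, and the second inequality gives
$Y_n\ge1-13\delta$. Thus $v\ge\eps\underline V$, and \eqref{neg} contradicts
$u>0$.
\end{proof}

\section{An application: nonexistence of spreading speeds}

We apply Theorem \ref{sim} to the network of Proposition \ref{net} in the
Appendix. That proposition assigns, by an algorithm, a finite set of nodes
$S_{\mathbf w}$ to each input word $\mathbf w$ of a fixed universal Turing
machine $\mathcal U$. We call an inoculum {\it adapted} to a finite set $S$ if
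\[
u_0\ge u^*/2\ \text{ on } D_n\ \ (n\in S),\qquad
u_0\le\sigma u^*\ \text{ on } D_n\ \ (n\notin S).
\]
The inocula adapted to $S$ form a set with nonempty interior.

\begin{theorem}\label{main}
Let $N\ge2$, and let $d_i,a_{ij}$ be positive constants with
$a_{12}a_{21}>a_{11}a_{22}$. Then there is a smooth habitat satisfying (H) for
which the following statements are valid, with some $\alpha_0>0$.
\begin{enumerate}
\item[(i)] $E_1$ and $E_2$ are linearly stable, and every periodic coexistence
state is linearly unstable.
\item[(ii)] There is $r_0$ such that the invader takes over whenever
$u_0\ge u^*/2$ on some ball of radius $r_0$.
\item[(iii)] For a nonempty open set of inocula and all $\alpha\in(0,\alpha_0]$,
we have $R_\alpha(t)\to\infty$ and
\[
0=\liminf_{t\to\infty}\frac{R_\alpha(t)}t<\limsup_{t\to\infty}\frac{R_\alpha(t)}t .
\]
\item[(iv)] For another nonempty open set of inocula and all
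$\alpha\in(0,\alpha_0]$, the radius $R_\alpha(t)$ is of exact order $t/\log t$.
\item[(v)] For every word $\mathbf w$ and every inoculum adapted to
$S_{\mathbf w}$, the invader takes over if and only if $\mathcal U$ halts on
$\mathbf w$. Consequently, no algorithm can decide, from the finite list of
seeded patches, whether the invader takes over.
\end{enumerate}
The same statements hold for every habitat that is sufficiently close to this
one in the supremum norm.
\end{theorem}

\begin{proof}
Take the habitat \eqref{habitat} with $\beta_i=\beta_i^0$. Every habitat within
distance $\eps\eta$ of it is again of the form \eqref{habitat}, so the argument
applies to all of them. Statement (i) follows from Theorem \ref{sim}, since the
network is bistable. A large ball contains a patch $D_{(p,\star)}$, so (ii)
follows from Theorem \ref{sim}(i) and Proposition \ref{net}(i).

Let $r_j(S)=\max\{|p|:(p,i)\in\Gamma^j(S)\}$. If $u_0$ is adapted to $S$ and
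$\alpha\le\alpha_0$, then Theorem \ref{sim} gives, for large $t$,
\[
r_{\lfloor t/C\rfloor-1}(S)-C'\le R_\alpha(t)\le r_{\lceil Ct\rceil}(S)+C',
\]
with $C'$ independent of $t$. Hence (iii) and (iv) follow from Proposition
\ref{net}(ii).

If $\mathcal U$ halts on $\mathbf w$, then $S_{\mathbf w}$ fills the network and
the invader takes over. Otherwise all the sets $\Gamma^j(S_{\mathbf w})$ lie in
$\{p_2\ge0\}$. Then Theorem \ref{sim}(ii) gives $u(t,x)\le C_0e^{\sigma x_2}$
for all $t$ and all $x_2<0$, so the invader does not take over. As the halting
problem for $\mathcal U$ is undecidable \cite{T}, this proves (v).
\end{proof}

Theorems \ref{weak} and \ref{main} together answer the question raised in the
Introduction.

\begin{corollary}
Let $N\ge2$, and fix the constants $d_i,a_{ij}>0$. The invader in system
\eqref{model} has a spreading speed for every periodic habitat satisfying (H)
and every inoculum if and only if $a_{12}a_{21}\le a_{11}a_{22}$.
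\end{corollary}

\begin{remark}\rm
The habitat of Theorem \ref{main} is strongly fragmented, since the growth
rates are very negative between the patches. The resident is stable, so there
is no conflict with the monostable results of \cite{YZ,DLS}. Statement (i)
concerns steady states with the period of the habitat, and says nothing about
longer periods. The restriction $N\ge2$ is needed for the patches of the two
species to cross in the prescribed way. We do not know whether the speed always
exists when $N=1$ and $\kappa>1$.
\end{remark}

\section{Appendix}

In this section we construct the network used in section 5. We write
$f\asymp g$ if $f/g$ stays between two positive constants for large arguments.

\begin{proposition}\label{net}
Let $N\ge2$, and let $\mathcal U$ be a Turing machine. There is a bistable
network, with a distinguished type $\star$, that has the following properties.
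\begin{enumerate}
\item[(i)] Each set $\{(p,\star)\}$ fills the network.
\item[(ii)] There are finite sets $S'$ and $S''$ such that
\[
r_j(S')\to\infty,\qquad
0=\liminf_{j\to\infty}\frac{r_j(S')}j<\limsup_{j\to\infty}\frac{r_j(S')}j,\qquad
r_j(S'')\asymp\frac j{\log j}.
\]
\item[(iii)] There is a computable assignment of finite sets $S_{\mathbf w}$ to
input words $\mathbf w$ with the following property. If $\mathcal U$ halts on
$\mathbf w$, then $S_{\mathbf w}$ fills the network. Otherwise all the sets
$\Gamma^j(S_{\mathbf w})$ lie in $\{p_2\ge0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: machines.} Consider a deterministic machine with tape cells
$1,2,\dots$. Some of its states, which we call pause states, occur only when
the head is on cell $1$. Write the configuration at step $k$ as a word
$a_1^k\cdots a^k_{L_k}$ over a finite alphabet $\Sigma$, where $L_k\ge2$ is the
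number of cells in use. A letter records the tape symbol, whether the cell is
the first or the last one in use, and the state of the head if it is there. For
$x\le L_k$, the letter $a_x^{k+1}$ is a function $F$ of $a_x^k$ and of its
existing neighbors. If the head moves right from the last cell, a new letter
$F'(a^k_{L_k})$ is appended.

We use the disjoint union of $\mathcal U$, which has no pause states, and of
two machines $\mathcal M'$ and $\mathcal M''$ that never halt. Both count in
binary, with the least significant digit in cell $1$, and return to cell $1$
after each increment. Running through an $\ell$-digit counter takes
$\asymp2^\ell$ steps, since the carry has bounded average length.
\begin{itemize}
\item $\mathcal M'$ works in stages $n=1,2,\dots$. In stage $n$ it runs through
a counter with $\ell_n=2^n$ digits, and it pauses after each increment if and
only if $n$ is odd. It then doubles the length of the counter in $O(\ell_n^2)$
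steps.
\item $\mathcal M''$ counts forever, adds a digit at each overflow, and pauses
after each increment.
\end{itemize}

{\it Step 2: rules.} Start with the types $\Sigma\cup\{\rhd,\lhd\}$, and write
$[x,k,a]$ for the node of type $a$ at the site $2xe_1+2ke_2$. We say that this
node lies in row $k$. We impose the following rules and all their integer
translates. A rule switches on its conclusion once all its premises are on.
\begin{enumerate}
\item[(R1)] $[x-1,k,a],[x,k,b],[x+1,k,c]\Rightarrow[x,k+1,F(a,b,c)]$. The first
premise is omitted if $b$ is marked first, and the third if $b$ is marked last.
If $b$ carries a pause state, the premise $[x,k,\lhd]$ is added.
\item[(R2)] $[x,k,b]\Rightarrow[x+1,k+1,F'(b)]$ if $b$ is marked last and
carries the head moving right.
\item[(R3)] $[x,k,b]\Rightarrow[x,k,\rhd]$ if $b$ carries a pause state.
\item[(R4)] $[x,k,\rhd],[x,k,b]\Rightarrow[x+1,k,\rhd]$ if $b$ is not marked
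last. If $b$ is marked last, the conclusion is $[x,k,\lhd]$ instead.
\item[(R5)] $[x,k,\lhd],[x,k,b]\Rightarrow[x-1,k,\lhd]$ if $b$ is not marked
first.
\end{enumerate}
Thus a pause makes cell $1$ wait for a token that travels to the end of the row
and back.

These rules can be expressed by weights. For a rule with premises
$m_1,\dots,m_l$, where $l\le3$, put $o_1=m_1$. Introduce auxiliary nodes
$o_2,\dots,o_l$, of new types, at the site of $m_1$. The node $o_i$ receives
weight $1$ from each of $o_{i-1}$ and $m_i$, and the conclusion receives weight
$2$ from $o_l$. Each rule then takes between one and three applications of
$\Gamma$.

Next, for each type $i$ introduced so far, add a detector type. The detector at
the site $p$ receives weight $1$ from each of $(p,i)$ and $(p+e_1,i)$. Finally,
add the type $\star$. The node $(p,\star)$ receives weight $2$ from each
detector at $p$, and from each letter at $p$ that carries a halting state. It
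sends weight $2$ to all other nodes at $p$, and to the nodes
$(p\pm e_l,\star)$, $1\le l\le N$.

Statement (i) is now clear. A nonempty translation invariant set with
$\Gamma(S)=S$ contains a detector or a node of type $\star$, and hence equals
$\mathcal N$. So the network is bistable.

{\it Step 3: runs.} Start from the set $S=\{[x,0,a_x^0]:1\le x\le L_0\}$ that
encodes an initial configuration. Suppose first that the machine never halts.
Induction on $k$ shows that the letters eventually switched on in row $k$ are
exactly $[x,k,a_x^k]$, $1\le x\le L_k$. Tokens and auxiliary nodes are switched
on only at the sites of these letters. All these sites belong to $2\Z^N$, so no
detector and no node of type $\star$ is ever switched on. If instead the
machine halts, then the rules produce its halting letter, and a node of type
$\star$ is switched on. This proves (iii).

For a machine that never halts, let
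\[
s_k=k+\sum_{i<k,\ \text{step $i$ is a pause}}L_i .
\]
By the rules, all letters of row $k$ are on after $Cs_k$ applications of
$\Gamma$. Conversely, the letter in cell $1$ of row $k$ is not on before $s_k$
applications. For $x\ge2$ and $k\ge1$, the letter in cell $x$ of row $k$ has
the letter in cell $x-1$ of row $k-1$ among its premises. Every other node of
row $k$ comes after some letter of that row, and every node in a later row
comes after a node of row $k$. Consequently, if $k\ge L_k$, then
\begin{equation}\label{radius}
r_j(S)\ge2k\ \text{ for } j\ge Cs_k,\qquad
r_j(S)\le2(k+L_k)\ \text{ for } j<s_{k-L_k}.
\end{equation}

For $\mathcal M''$ we have $L_k\asymp\log k$ and $s_k\asymp k\log k$. So
\eqref{radius} gives $r_j\asymp j/\log j$.

For $\mathcal M'$ we have $L_k=O(\log k)$. Let $k_n\asymp2^{\ell_n}$ be the
step at which the counting in stage $n$ ends. If $n$ is even, the pauses
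contribute only $O(\ell_{n-1}2^{\ell_{n-1}})=o(k_n)$ to $s_{k_n}$. Hence
$s_{k_n}\le Ck_n$, and \eqref{radius} gives $\limsup r_j/j>0$. If $n$ is odd,
then $s_{k_n-L_{k_n}}\ge c\,\ell_nk_n$, and \eqref{radius} gives
$\liminf r_j/j=0$. Clearly $r_j\to\infty$. This proves (ii).
\end{proof}

\end{document}
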